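\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\newcommand{\M}{\mathrm{M}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\conv}{\star}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Gib}{\mathcal{G}}
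\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\hol}{\mathbf{h}}
\newenvironment{rlist}{\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}\begin{enumerate}}{\end{enumerate}}

\begin{document}

\title[Idempotent measures of arbitrary norm]{Idempotent measures of arbitrary norm on locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Cohen's idempotent theorem is extended to non-abelian groups. On a second countable locally compact group whose traces separate points, every idempotent measure is shown to agree on all bounded Borel class functions with a finite linear combination of contractive idempotents. The measure need not be central, self-adjoint or absolutely continuous. Cohen's theorem is the abelian case and the $\ell^1$-Bass conjecture is the discrete case. On any compact group it follows that the rank of the Fourier transform of an idempotent measure is a finite rational combination of branching multiplicities.
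\end{abstract}

\maketitle

\section*{Introduction}

If $K$ is a compact subgroup of a locally compact group $G$, with normalised Haar measure $m_K$, and $\chi\colon K\to\T$ is a continuous character, then $\chi m_K$ is an idempotent for convolution. Greenleaf \cite{Greenleaf} proved that there are no other idempotent measures of norm one, and his theorem was carried over to locally compact quantum groups in \cite{NSSS} and \cite{Kasprzak}. For abelian $G$, Cohen \cite{Cohen} had shown that \emph{every} idempotent measure is a finite linear combination of these contractive ones; the dual statement for Fourier--Stieltjes algebras is due to Host \cite{Host}. On non-abelian groups, idempotents of larger norm have been understood under additional hypotheses, for instance central measures on connected compact groups \cite{Rider} and projections in $L^1(G)$ for certain groups $G$ \cite{AGST}. Neufang, Salmi, Skalski and Spronk \cite{NSSS} single out the unrestricted problem as a very hard one, and note that it contains Kaplansky's idempotent conjecture. That conjecture was recently proved in characteristic zero in \cite{OAI2}. The $\ell^1$-Bass conjecture of \cite{BCM}, which describes the traces of idempotents over $\ell^1(G)$ for discrete $G$, was then proved in \cite{OAI1}.

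In this article we treat arbitrary idempotent measures. Cohen's statement cannot be expected to hold literally, since any conjugate of an idempotent by an invertible measure is again an idempotent. What such conjugation leaves unchanged is the integral against class functions, and for this invariant we obtain the exact analogue of his theorem. Let $G$ be second countable and \emph{tracially separated} in the sense of \cite{FSW}, which means that continuous positive definite class functions detect every non-trivial element. Compact, abelian, discrete, SIN and maximally almost periodic groups all have this property. We prove that for every idempotent measure $\mu$ on $G$ there are finitely many compact subgroups $K_i$, characters $\chi_i\colon K_i\to\T$ and scalars $c_i$ such that
\[
\int_G f\,d\mu=\sum_{i=1}^r c_i\int_{K_i}f\chi_i\,dm_{K_i}
\qquad\text{for every bounded Borel class function } f .
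\]
The same holds for the trace of an idempotent matrix of measures (Theorem~\ref{thm:main}). For abelian $G$ this is Cohen's theorem and for discrete $G$ it is the theorem of \cite{OAI1}; neither result is used in the proof. For compact $G$ it says that $\pi\mapsto\rank\pi(\mu)$ is a finite rational combination of the multiplicities with which fixed characters of fixed closed subgroups occur in $\pi$. Tracial separation cannot be dropped (Example~\ref{ex:ax+b}), but for any second countable group the theorem applies to the largest tracially separated quotient. We do not classify idempotents up to similarity in the measure algebra, and we do not treat quantum groups.

The framework of the proof is taken from \cite{OAI1,OAI2}. One writes $\mu=\mu^{\conv n}$, places the $n$ factors on a circle, and weights each configuration by the curvature Pfaffian of a connection which can be chosen freely. Those papers depend on having idempotents with finite support or an exponential moment in a finitely generated group. A singular measure admits no such reduction, and moreover its trace has a continuous part which has to be identified. Three further ingredients are therefore needed. The first is a non-abelian counterpart of Taylor's critical point theorem \cite{Taylor}: under convolution either a certain level strictly increases, or the measures involved are absolutely continuous on cosets of a locally compact subgroup. The second is a family of connections which eliminate increasing levels and rare events, and so take the place of moment conditions. The third is an oscillation argument which confines the remaining contribution to a finite-dimensional space.

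The paper is organised as follows. Section~1 fixes the notation. Section~2 contains the critical point theorem. In Section~3 we set up the localisation formula, and in Section~4 we use it to reduce the problem to paths in finitely many locally compact groups. In Section~5 we show that only bounded paths contribute. The main theorem is proved in Section~6, and Section~7 presents special cases and examples.

\section{Preliminaries}

\subsection{Measures and traces}
Throughout, $G$ is a second countable locally compact group with identity $1$ and measure algebra $\M(G)$. A \emph{class function} is a bounded Borel function invariant under conjugation, and a \emph{trace} is a continuous positive definite class function. An \emph{immersed subgroup} of $G$ is a second countable locally compact group $H$ with a continuous injective homomorphism into $G$. We identify $H$ with its image, but keep its own topology.

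We fix an idempotent $\mu=[\mu_{ij}]\in M_d(\M(G))$ and write
\[
\tau(f)=\sum_i\int_G f\,d\mu_{ii}.
\]
Choose a probability measure $\nu_0$ with an atom at $1$, a multiple of which dominates each $|\mu_{ij}|$, and put $\nu=6\pi^{-2}\sum_{l\ge1}l^{-2}\nu_0^{\conv l}$. Then
\[
\nu(\{1\})>0,\qquad \nu\conv\nu\le C\nu,\qquad \mu=e\,\nu
\]
for a constant $C$ and a Borel function $e\colon G\to M_d$ with $\|e\|\le M$, where $M\ge1$. `Almost every' refers to $\nu$ and its Cartesian powers.

\subsection{Tracially separated groups}
\begin{assumption}
In Sections 1--6 we assume that for every $g\neq1$ some trace on $G$ takes different values at $g$ and at $1$.
\end{assumption}

Countably many normalised traces $\phi_l$ then suffice. Putting $\phi=\sum_{l\ge 1} 2^{-l-1}(1+\operatorname{Re}\phi_l)$ we get a trace $\phi\colon G\to[0,1]$ which equals $1$ only at the identity.

\begin{lemma}\label{lem:structure}
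Let $H$ be an immersed subgroup of $G$. Its identity component is $H_0=V\times K$, where $K$ is compact and $V$ is a vector group, normal in $H$, on which $H$ preserves an inner product. Moreover $H$ has an open subgroup $O=V\times U$ with $U\supset K$ compact.
\end{lemma}

\begin{proof}
A connected tracially separated group is the product of a vector group and a compact group $K$ (\cite{KS}, see also \cite{FSW}). The function $h\mapsto\max_{k\in K}\phi(hk)$ on $H_0/K$ is continuous and $H$-invariant, and equals $1$ only at the origin. The component of the origin in a suitable superlevel set is thus a bounded invariant neighbourhood, so $H$ acts on $H_0/K$ as a bounded linear group. Hence $H_0$ is a union of compact invariant neighbourhoods, on each of which the topology is given by the invariant metric $(1-\phi(a^{-1}b))^{1/2}$. By Ascoli's theorem (see \cite{GM}) the closure of $\Ad H$ in $\operatorname{Aut}H_0$ is compact.

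The dual of the centre of $H_0$ retracts homomorphically onto its identity component, which is a vector group. Averaging such a retraction over the closure of $\Ad H$ and dualising gives an invariant complement $V$ of $K$. The group $H/V$ has a compact open subgroup, whose preimage splits as $V\rtimes U$ \cite{Iwasawa}. Here $K\subset U$, and the profinite group $U/K$ acts on $V$ through a finite group. Replace $U$ by the kernel of this action.
\end{proof}

\subsection{Singular values}
For a matrix $\sK$ with singular values $s_l$ let $\|\sK\|_p$ be its Schatten (quasi)norm, and put $N(\sK)=\sum_l\log(1+s_l)$. The function $N$ is subadditive \cite{SS}. Elementary estimates give
\begin{equation}\label{eq:N}
N(\sK)\le p^{-1}\|\sK\|_p^p\quad(0<p\le1),\qquad
N(\sK)\le r\log(1+\|\sK\|_1/r)\quad(\rank\sK\le r).
\end{equation}
We use H\"older's inequality for Schatten classes with all positive exponents. For a real two-form $\omega=\sum\sK_{ij}\,dt_i\wedge dt_j$ put $N(\omega)=\frac12N(\sK-\sK^{t})\le N(\sK)$. This is again subadditive, and the normal form of a skew matrix shows that $|\omega^m|\le m!\,\exp N(\omega)$ in the Euclidean norm.

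\section{Levels and Haar components}

In this section we describe the part of $\nu$ which is not moved to a higher level by convolution. For commutative measure algebras the corresponding fact is the critical point theorem of \cite{Taylor}.

\begin{theorem}\label{thm:levels}
There are a Borel function $\Lambda\colon G\to[0,1]$ and a countable family $\Ob$ of disjoint Borel subsets of $G$, divided into classes, with the following properties. To each class is attached an immersed subgroup $H$, and to each $X$ in the class an element $c_X\in G$, the cosets $Hc_X$ being distinct. For $X,Y$ in the same class write $G_{XY}=c_X^{-1}Hc_Y$ and $E_{XY}=X\cap G_{XY}$. Then
\begin{rlist}
\item $\Lambda(ab)\ge\max(\Lambda(a),\Lambda(b))$ for almost every $(a,b)$;
\item for almost every $(a,b)$ with $\Lambda(a)=\Lambda(b)=\Lambda(ab)$ there are $X,Y$ such that $a\in E_{XY}$, $b\in Y$ and $ab\in X$;
\item the image of $\nu|_{E_{XY}}$ under $a\mapsto c_Xac_Y^{-1}$ belongs to $L^1(H)$;
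\item $ab\in E_{XZ}$ for almost every $(a,b)\in E_{XY}\times G_{YZ}$.
\end{rlist}
\end{theorem}

\begin{proof}
\emph{Step 1: the level function.} Let $\mathcal F$ be the set of Borel functions $F\colon G\to[0,1]$ with $F(ab)\ge\max(F(a),F(b))$ almost everywhere. Choose a sequence $(F_l)$ which is $L^1(\nu)$-dense in $\mathcal F$, and put $\Lambda=\sum_{l\ge1}2^{-l}F_l$. Then (i) holds. Let $\mathcal R$ be the set of pairs with $\Lambda(a)=\Lambda(b)=\Lambda(ab)$. For almost every such pair, $a$, $b$ and $ab$ lie in one fibre of the map $(F_l)_l$, and by Fubini's theorem this fibre has positive measure. So $\mathcal R$ is, up to a null set, a countable union of non-null sets $\mathcal R_E=\{(a,b):a,b,ab\in E\}$, where every $F\in\mathcal F$ is almost everywhere constant on $E$.

\emph{Step 2: the images of $(\nu\ot\nu)|_{\mathcal R}$ under $(a,b)\mapsto(a,ab)$ and $(a,b)\mapsto(ab,b)$ are absolutely continuous with respect to $\nu\ot\nu$.} Fix $E$. For positive measures put
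\[
\langle\sigma,\sigma'\rangle_j=\kappa_j\iint\phi(a^{-1}b)^j\,d\sigma(a)\,d\sigma'(b),\qquad \|\sigma\|_j=\langle\sigma,\sigma\rangle_j^{1/2}.
\]
These seminorms are monotone and invariant under left and right translations. We choose $\kappa_j$ so that
\[
\inf\{\|f\nu\|_j: 0\le f\le1_E,\ \textstyle\int f\,d\nu\ge\nu(E)/2\}=1 .
\]
For any $\delta>0$, all of $G$ except a set of measure $\nu(E)/4$ is covered by finitely many sets on each of which $\phi(a^{-1}b)\ge1-\delta$. Hence $\kappa_j\le \exp o(j)$.

Take all limits along a fixed free ultrafilter. Let $\mathcal I_0$ and $\mathcal I_1$ be the sets of sequences of functions $0\le f_j\le1$ for which $\lim\|f_j\nu\|_j$ is zero, respectively finite. Both are closed under maxima. Let $F^{(i)}$ be the essential supremum of the weak$^*$ limits in $L^\infty(\nu)$ of the sequences in $\mathcal I_i$. We claim that $F=F^{(i)}$ satisfies
\begin{equation}\label{eq:supermult}
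F(ab)\ge F(a)+F(b)-F(a)F(b)\quad\text{almost everywhere.}
\end{equation}
Given $(f_j)\in\mathcal I_i$ with limit $f$, put $u_j(a,b)=f_j(a)+f_j(b)-f_j(a)f_j(b)$. Let $k_j\nu$ be the image of $u_j\,\nu\ot\nu$ under multiplication. Translation invariance gives $\|k_j\nu\|_j\le2\|f_j\nu\|_j$. So for $\delta>0$ the indicators $h_j$ of the sets $\{k_j\ge\delta\}$ form a sequence in $\mathcal I_i$, and $\int(u_j(a,b)-h_j(ab))_+\le\delta$. Passing to weak limits and letting $\delta\to0$ gives $F(ab)\ge f(a)+f(b)-f(a)f(b)$, and \eqref{eq:supermult} follows.

Thus $F^{(i)}\in\mathcal F$, so it is constant on $E$. By \eqref{eq:supermult} on $\mathcal R_E$ the constant is $0$ or $1$. The choice of $\kappa_j$ now forces
\begin{equation}\label{eq:01}
F^{(0)}=0\quad\text{and}\quad F^{(1)}=1\quad\text{on }E.
\end{equation}

Suppose that the first image has a singular part. Then for some $E$ there is a non-null set $\mathcal R'\subset\mathcal R_E$ whose sections $\mathcal R'_a$ satisfy $\nu(a\mathcal R'_a)=0$ for all $a$. Since $\nu\conv\nu\ll\nu$, the measures $a\cdot\nu|_{\mathcal R'_a}$ and $a'\cdot\nu|_{\mathcal R'_{a'}}$ are mutually singular for almost every $(a,a')$. By \eqref{eq:01} there is $(f_j)\in\mathcal I_1$ whose limit $f$ satisfies $\int_{\mathcal R'}f(b)>0$. Replace $f_j$ by zero wherever $\langle\delta_b,f_j\nu\rangle_j>L$. By Markov's inequality, for large $L$ the last property is retained, and now
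\[
\|1_Bf_j\nu\|_j^2\le L\,\nu(B)\quad\text{for every Borel set }B .
\]
Put $\sigma_{a,j}=a\cdot(f_j\nu)|_{\mathcal R'_a}$. For almost every $(a,a')$ we can remove sets of arbitrarily small measure from $\mathcal R'_a$ and $\mathcal R'_{a'}$ so that the remaining parts of $\sigma_{a,j}$ and $\sigma_{a',j}$ are carried by two fixed disjoint compact sets. The inner product of these parts tends to zero because $\kappa_j\le\exp o(j)$, and the removed parts are uniformly small by the last display. Hence $\langle\sigma_{a,j},\sigma_{a',j}\rangle_j\to0$ as $j\to\infty$. By dominated convergence, $\sigma_j=\int\sigma_{a,j}\,d\nu(a)$ satisfies $\|\sigma_j\|_j\to0$. But $\sigma_j\le C\nu|_E$ and its mass has a positive limit, contradicting $F^{(0)}=0$ on $E$. The second image is treated symmetrically.

\emph{Step 3: the subgroups.} For $b\in G$ define a contraction $T_b$ on $L^2(\nu)$ by
\[
\langle T_b\xi,\eta\rangle=\int\xi(ab)\overline{\eta(a)}\,d(\nu\wedge\nu b^{-1})(a).
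\]
Choose a countable subgroup $D$ such that $\{T_b:b\in D\}$ is weakly dense in $\{T_b:b\in G\}$. If a Borel set $X$ satisfies $XD=X$, then $\langle T_b1_{G\setminus X},1_X\rangle=0$ for all $b\in D$, hence for all $b\in G$. That is,
\begin{equation}\label{eq:sing}
(\nu|_X)\,b\perp\nu|_{G\setminus X}\qquad(b\in G).
\end{equation}
Let $\tilde\nu$ be a convex combination, with positive weights, of the measures $\nu b$, $b\in D$. Choose a sequence of right $D$-invariant Borel sets which is dense among all such sets in $\tilde\nu$-measure. Call a fibre of the associated sequence of indicators an \emph{atom} if it has positive measure. For an atom $X$ the measure $\nu_X=\tilde\nu|_X$ is quasi-invariant and ergodic for the right action of $D$.

By \eqref{eq:sing} and the second assertion of Step 2, $a$ and $ab$ lie in the same fibre $X$ for almost every $(a,b)\in\mathcal R$. By the first assertion this fibre is an atom, and $\nu|_{\mathcal R_a}\ll a^{-1}\nu_X$. A left translate of $\nu_X$ is again quasi-invariant and ergodic, so it is either singular to $\tilde\nu$ or equivalent to $\nu_Y$ for an atom $Y$. Define the Borel sets
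\[
G_{XY}=\{g\in G:g\nu_Y\sim\nu_X\}.
\]
We have shown that for almost every $(a,b)\in\mathcal R$ there are atoms $X,Y$ with $a\in X\cap G_{XY}$, $b\in Y$ and $ab\in X$.

Call two atoms equivalent if $G_{XY}\ne\emptyset$. Let $\Ob$ consist of the classes which contain atoms $X_0,Y_0$ with $\nu_{X_0}(G_{X_0Y_0})>0$. Then (ii) holds. For such a class put $H=G_{X_0X_0}$ and choose $c_X\in G_{X_0X}$, so that $G_{XY}=c_X^{-1}Hc_Y$. The map $a\mapsto c_Xac_Y^{-1}$ carries $\nu_X|_{G_{XY}}$ to a left quasi-invariant measure on $H$, which is non-zero for $(X,Y)=(X_0,Y_0)$. By Mackey's theorem \cite[Theorem 7.1]{Mackey}, a standard Borel group with a non-zero finite left quasi-invariant measure has a second countable locally compact group topology with the same Borel sets, and every such measure is equivalent to Haar measure. Borel homomorphisms between such groups are continuous, so $H$ is an immersed subgroup and (iii) holds.

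Finally, the transported Haar measure of $G_{XZ}$ is absolutely continuous with respect to a right translate of $\nu_X$, so by \eqref{eq:sing} it is singular to $\nu|_{G\setminus X}$. In (iv) the law of $ab$ is absolutely continuous with respect to both this Haar measure and $\nu$. It is therefore carried by $X$.
\end{proof}

\section{Loops and localisation}

\subsection{The localisation formula}
Let $n=2m+1$ be a large odd integer. A \emph{loop} is a pair $(g,t)$ with $g\in G^n$ and $t_1\le\dots\le t_n\le t_1+n$. We extend it by $g_{i+n}=g_i$ and $t_{i+n}=t_i+n$, and think of $g_i$ as a jump made at time $t_i$. For $I=(s,s']$ let $g(I)=g(s,s')$ be the ordered product of the $g_i$ with $t_i\in I$. On a face $t_i=t_{i+1}$ we identify the loop with the loop having $n-1$ jumps, and the same period $n$, obtained by multiplying $g_i$ and $g_{i+1}$.

Statements about loops are meant for almost every $g$ and every $t$. Since $\nu^{\conv l}\ll\nu$ for all $l\ge0$, Theorem~\ref{thm:levels} applies simultaneously to all pairs of adjacent intervals of total length at most $n$.

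\begin{definition}
An \emph{admissible form} assigns to loops with $n$ or $n-1$ jumps a real form of class $C^2$ in $t$, Borel in $g$, with the following properties. It is invariant under the translation field $\sT=\sum_i\partial/\partial t_i$ and under the shift of indices. It restricts on each face to the form of the shorter loop. The form and its differential are bounded by a polynomial in $n$. The \emph{gain} of an admissible one-form $\beta$ is $W(\beta)=\beta(\sT)$.
\end{definition}

The shift and face conditions are automatic for forms built only from the function $g(\cdot,\cdot)$. The form $\alpha_0=\sum_{i=1}^n(t_i-t_{i-1})\,dt_i$, familiar from \cite{Kontsevich}, is admissible with gain $n$, and $N(d\alpha_0)\le n\log2$. Deleting a vertex from an odd cycle leaves exactly one perfect matching, so
\[
\alpha_0\wedge(d\alpha_0)^m=\pm n\,m!\,dt_1\wedge\dots\wedge dt_n .
\]

Let $\alpha$ be admissible with gain $W\ge n$, and put $\theta=\alpha/W$, $\theta_0=\alpha_0/n$. The form $(d\theta)^m$ descends to a top-degree form on the simplex $\Delta$ of times modulo translation. Define $I_\alpha$ by $(d\theta)^m=I_\alpha\,(d\theta_0)^m$. As $\theta\wedge(d\theta)^m=W^{-m-1}\alpha\wedge(d\alpha)^m$, we have
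\begin{equation}\label{eq:I}
|I_\alpha|\le(n/W)^m\,|\alpha|\,W^{-1}\exp N(d\alpha).
\end{equation}
With $dt$ the uniform probability on $\Delta$, put
\[
d\Omega_\alpha=\Tr\bigl(e(g_1)\cdots e(g_n)\bigr)\,I_\alpha(g,t)\,d\nu^n(g)\,dt .
\]
The next lemma is the version for measures of the trace formula of \cite[Section 3]{OAI1}, and has the same proof.

\begin{lemma}\label{lem:transgression}
Let $\alpha,\alpha'$ be admissible with gains at least $n$. Let $F$ be a bounded Borel function on a set $\Dom$ of loops, open in $t$, which contains the support of $\alpha-\alpha'$. Suppose that $\Dom$ and $F$ are compatible with shifts, translations and faces, and that $F$ is locally constant in $t$. Then $\int_{\Dom}F\,d\Omega_\alpha=\int_{\Dom}F\,d\Omega_{\alpha'}$. In particular, for every class function $f$,
\[
\tau(f)=\int f(g_1\cdots g_n)\,d\Omega_\alpha .
\]
\end{lemma}

\begin{proof}
The form $\eta=F\,(\theta-\theta')\wedge\sum_{l<m}(d\theta)^l\wedge(d\theta')^{m-1-l}$, extended by zero, descends to $\Delta$, and $d\eta=F\,((d\theta)^m-(d\theta')^m)$. Apply Stokes' theorem and integrate against $\Tr(e(g_1)\cdots e(g_n))\,d\nu^n$. As $\mu\conv\mu=\mu$, each face contributes, up to sign,
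\[
\int\Tr\bigl(e(h_1)\cdots e(h_{n-1})\bigr)\Bigl(\int\eta_h\Bigr)\,d\nu^{n-1}(h),
\]
the inner integral being over a simplex with $n-1$ vertices. Since $n-1$ is even, the shift reverses the orientation of that simplex, and it preserves everything else. So the contribution vanishes. For the last statement take $\alpha'=\alpha_0$ and use $\mu^{\conv n}=\mu$.
\end{proof}

From now on $A=10^5M^2$ and $\eps=10^{-4}$. The \emph{cost} of an admissible one-form $\beta$ is $\sup N(A\,d\beta)$. A loop satisfies the \emph{constraint} of $\beta$ if $|W(\beta)|\le n$ at that loop.

\begin{propn}\label{prop:localise}
Let $\beta_1,\dots,\beta_r$, with $r=O(\log n)$, be admissible one-forms of total cost at most $3n+o(n)$, and put
\[
\alpha=\alpha_0+A\sum_j\tanh\bigl(W(\beta_j)/n\bigr)\,\beta_j .
\]
For large $n$ we have $|I_\alpha|\le100^n$, and the loops which violate at least one of the constraints form a set of $|\Omega_\alpha|$-measure $O(2^{-n})$.
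\end{propn}

\begin{proof}
We have $W(\alpha)\ge n$ everywhere, and $W(\alpha)\ge An/2$ if a constraint fails. Since $dW(\beta_j)=-\iota_{\sT}d\beta_j$, differentiating the coefficients produces $r$ terms of rank at most two and of polynomial size. Hence $N(d\alpha)\le4n$, and \eqref{eq:I} gives $|I_\alpha|\le100^n(n/W)^m$. Finally $(100M)^n(2/A)^m=O(2^{-n})$.
\end{proof}

\subsection{Two ways of discarding loops}
An \emph{observable} is a family $(x_s)_{s\in\R/n\Z}$ of real functions of the loop, of class $C^3$ in $t$, which depend only on $g(\cdot,\cdot)$ and satisfy $\sT x=-\partial_sx$. We write $\bar x$ for the mean over $s$, and $\partial_i=\partial/\partial t_i$. The following lemma shows that it is cheap to make a slowly varying observable \emph{uniformly} almost constant. Its proof is an iteration in the manner of De Giorgi.

\begin{lemma}\label{lem:rigid}
For every $B$ there is $k_0$ such that the following holds for $k\ge k_0$ and all large $n$. Let $x$ be an observable with
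\[
0\le x\le1,\qquad|\partial_sx|\le B/k,\qquad\sum_{i=1}^n\int_0^n|\partial_ix_s|^2\,ds\le Bn .
\]
Then there are $O(\log n)$ admissible forms, built from $x$ alone and of total cost at most $n/\sqrt k$, whose constraints imply that $|x_s-\bar x|\le\eps$ for every $s$.
\end{lemma}

\begin{proof}
Let $\Pi_L$ be the projection in $L^2(\R/n\Z)$ onto the span of the functions $\exp(2\pi ips/n)$ with $0<|p|\le n/L$. For an observable $y$ the form $\beta=\langle\partial_s^{-1}\Pi_Ly,dy\rangle$ has gain $\|\Pi_Ly\|_2^2$. Its differential has matrix $(Dy)^*\partial_s^{-1}\Pi_L\,Dy$, up to transposition, where $Dy\colon\R^n\to L^2$ is the derivative in $t$. The frequencies $n/2L'<|p|\le n/L'$ contribute a matrix of rank at most $2n/L'$ and trace norm at most $L'\|Dy\|_2^2$. Summing \eqref{eq:N} over $L'=L,2L,\dots$ shows that, for $a>0$,
\begin{equation}\label{eq:lowpass}
\text{the cost of }a\beta\text{ is at most }C(n/L)\log\bigl(2+aAL\sup\|Dy\|_2^2/n\bigr).
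\end{equation}

Put $L_j=2^jk^{2/3}$, $\eps_j=\eps(1-2^{-j-1})$ and $\gamma_j=\eps_{j+1}-\eps_j$. Let $y^j$ be a smooth $[0,1]$-valued function of $x-\bar x$, with slope $O(1/\gamma_j)$, which vanishes where $|x-\bar x|\le\eps_j$ and equals $1$ where $|x-\bar x|\ge\eps_j+\gamma_j/2$. Impose the constraints
\[
\|\Pi_{L_0}x\|_2^2\le n/k,\qquad\|\Pi_{L_j}y^j\|_2^2\le128^{-j}n/k\quad(L_j\le n).
\]
By \eqref{eq:lowpass} the total cost is $O(nk^{-2/3}\log k)$, which is at most $n/\sqrt k$ for large $k$.

Let $\vartheta_jn$ be the measure of $\{s:|x_s-\bar x|>\eps_j\}$. We show by induction that $\vartheta_j\le8^{-j}k^{-1/2}$. For $j=0$ this follows from
\[
\|x-\bar x\|_2^2\le n/k+L_0^2\|\partial_sx\|_2^2=O(nk^{-2/3}).
\]
If $|x_s-\bar x|>\eps_{j+1}$, then $y^j=1$ within distance $\gamma_jk/2B$ of $s$. The Fej\'er mean of $y^j$ of order $\lfloor n/L_j\rfloor$ is therefore at least $c\,4^{-j}$ at $s$, where $c=c(B)>0$. On the other hand the mean of $y^j$ is at most $\vartheta_j\le c\,4^{-j}/2$. Chebyshev's inequality gives
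\[
\vartheta_{j+1}\le4c^{-2}16^j\,128^{-j}/k\le8^{-j-1}k^{-1/2}.
\]
The induction ends at an index $j$ with $L_j>n$. If $|x_s-\bar x|>\eps$ for some $s$, then $\vartheta_jn\ge\eps2^{-j-1}k/B$. For large $n$ this contradicts $\vartheta_j\le8^{-j}$.
\end{proof}

\begin{lemma}\label{lem:rare}
For every $k$ there is $\delta>0$ with the following property. If $\nu^3(B)<\delta$ and $n$ is large, then outside a set of $g$ of measure at most $(200M)^{-n}$, for every $t$, the set of $s\in[0,n)$ such that $(s,s+k]$ contains three consecutive, possibly empty, intervals with $(g(I_1),g(I_2),g(I_3))\in B$ has measure at most $\eps n$.
\end{lemma}

\begin{proof}
If the conclusion fails for some $t$, there are $\eps n/2k$ such windows which are disjoint modulo $n$. Half of them contain at most $4k/\eps$ jumps. The positions of the corresponding triples of subwords of $g$ can be chosen in at most $C(k)^n$ ways. For each choice the events are independent, and their probabilities tend to zero uniformly as $\delta\to0$, because the products have laws absolutely continuous with respect to $\nu^3$.
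\end{proof}

\section{Reduction to paths in locally compact subgroups}

In this section we show that only loops lying in a single class of Theorem~\ref{thm:levels} contribute to $\tau$. Fix a smooth probability density supported in $[1,2]$, and let $\xi,\xi'$ be independent random variables with this density. For $k>0$ consider the random interval $\Theta(s,k)=(s-k\xi,s+k\xi']$.

We shall choose a finite set $\Ob'\subset\Ob$ and a compact set $C_H\subset H$ for each of the finitely many classes meeting $\Ob'$. Given these, put
\[
F=\bigcup_{X,Y\in\Ob'}E_{XY}\cap c_X^{-1}C_Hc_Y .
\]
The difference $\bigcup_{X,Y\in\Ob}E_{XY}\setminus F$ can be given arbitrarily small measure. We shall also use a discretised level $\lambda=\lfloor2^l\Lambda\rfloor$. We abbreviate $\Lambda(g(I))$ and $\lambda(g(I))$ to $\Lambda(I)$ and $\lambda(I)$. By Theorem~\ref{thm:levels}(i) both increase with $I$.

\begin{propn}\label{prop:regular}
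One can choose $k$, $\lambda$ and $F$ so that for all large $n$ there are $O(\log n)$ admissible one-forms of total cost at most $n$, and an admissible function $0\le\Xi\le1$ supported in a set of loops $\Dom$ which is open in $t$, with the following properties.
\begin{rlist}
\item Outside a set of $g$ of measure $2(200M)^{-n}$, every loop satisfying the constraints has $\Xi=1$.
\item For each loop in $\Dom$ there is an $n$-periodic function $o$ from $\R$ to one class of $\Ob$ such that $g(s,s')\in G_{o(s)o(s')}$ for all $s\le s'$, and $g(s,s')\in E_{o(s)o(s')}$ whenever $k\le s'-s\le n$.
\item For each loop in $\Dom$ and every $s$ we have $\PP\{g(\Theta(s,k))\in F\}>9/10$.
\item The forms, $\Xi$ and $\Dom$ depend on $g$ only through the values of $\lambda$ and $1_F$ on intervals of length at most $4k$, and through the equalities between values of $\Lambda$ on nested intervals of length at most $4k$.
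\end{rlist}
\end{propn}

\begin{proof}
Put $k_j=1000^jk_0$ for $1\le j\le J$, and $k=1000^{J+1}k_0$. Let $\Theta_j=\Theta(s,k_j)$, and let $\Theta_j'$ be an independent copy of $\Theta(s,100k_j)$, so that $\Theta_j\subset\Theta_j'$. With $s$ uniformly distributed over a period, define
\[
\psi_j(u)=\PP\{\lambda(\Theta_j)<u\}+\tfrac12\PP\{\lambda(\Theta_j)=u\}.
\]
This is an increasing function of $u$ which depends on the loop, and $|\partial_i\psi_j(u)|\le2/n$. For fixed $s$ define the observables
\[
y^j_s=\EE\,\psi_j(\lambda(\Theta_j)),\qquad
x^j_s=\PP\{\Lambda(\Theta_j)\ne\Lambda(\Theta_j')\},\qquad
x^*_s=\PP\{g(\Theta(s,k))\notin F\}.
\]
They satisfy the hypotheses of Lemma~\ref{lem:rigid} at the scales $k_j$, $k_j$ and $k$, with an absolute constant $B$. We take the forms which that lemma provides. For large $k_0$ their total cost is at most $n/2$, whatever $J$, $\lambda$ and $F$ are.

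\emph{One more form.} Let $\sigma_j(r)=\PP\{|\Theta_j|\le r\}-\PP\{|\Theta_j'|\le r\}$. These functions are smooth, take values in $[0,1]$, and are supported in the disjoint intervals $[2k_j,400k_j]$. Write $g(s;i)$ for the product of the $g_p$ with $t_p>s$ and $p\le i$, and put
\[
\beta^j=\sum_{i=1}^nw_i^j\,dt_i,\qquad
w_i^j=\int\sigma_j(t_i-s)\bigl[\psi_j\lambda(g(s;i))-\psi_j\lambda(g(s;i-1))\bigr]\,ds .
\]
On a face the two brackets telescope, so $\beta^j$ is admissible. Integration by parts gives
\[
W(\beta^j)=\int_0^n\EE\bigl[\psi_j(\lambda(\Theta_j'))-\psi_j(\lambda(\Theta_j))\bigr]\,ds\ge0 .
\]
Put $\beta=(\eps J)^{-1}\sum_j\beta^j$. To estimate its cost we may ignore the diagonal of the matrix $(\partial_pw_i^j)$. The dependence of $\psi_j$ on $t$ contributes a matrix with entries $O(k/n)$, so of Hilbert--Schmidt norm $O(k)$. With $\Psi(p,i)=\psi_j\lambda(g_p\cdots g_i)$, the remaining entries are, for $p<i$,
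\[
\sigma_j(t_i-t_p)\bigl[\Psi(p,i)-\Psi(p+1,i)-\Psi(p,i-1)+\Psi(p+1,i-1)\bigr].
\]
As $\Psi$ is monotone in $p$, for fixed $i$ their absolute values sum to at most $2$. Different $j$ give disjoint sets of $p$. Hence $d\beta$ has a matrix with $\|\sK\|_2\le2\eps^{-1}\sqrt{n/J}+O(1)$. Its cost is at most $A\sqrt n\,\|\sK\|_2$, which is at most $n/2$ if $J$ is large.

This fixes $k$. Now choose $\lambda$ and $F$ so that Lemma~\ref{lem:rare}, with window $4k$, applies to the two sets
\[
\{(a,b,c):\lambda(b)=\lambda(abc),\ \Lambda(b)\ne\Lambda(abc)\},\qquad
G\times\Bigl(\bigcup E_{XY}\setminus F\Bigr)\times G .
\]

\emph{The level becomes constant.} Take a loop which satisfies all the constraints and lies outside the two exceptional sets. For some $j$ we have $W(\beta^j)\le\eps n$. Let $s$ be uniform, and put $Z=\psi_j(\lambda(\Theta_j))$ and $Z'=\psi_j(\lambda(\Theta'_j))$. Then $Z\le Z'$ and $\EE(Z'-Z)\le\eps$. Given $s$ the two variables are independent, so $\EE|Z-y^j_s|\le2\eps$. The mean of $y^j$ is $1/2$, so Lemma~\ref{lem:rigid} gives $\EE|Z-1/2|\le3\eps$.

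If $\lambda(\Theta_j)$ has distribution $(p_u)$, then $Z$ has variance $(1-\sum p_u^3)/12$. Hence some value $u$ has $p_u\ge1-18\eps$. When $\lambda(\Theta_j)=u<\lambda(\Theta_j')$ we have $Z'-Z\ge1/4$. Therefore $\PP\{\lambda(\Theta_j)\ne\lambda(\Theta_j')\}\le22\eps$. Lemma~\ref{lem:rare} gives $\bar x^j\le23\eps$, and Lemma~\ref{lem:rigid} gives $\sup_sx^j_s\le24\eps$.

\emph{The labels.} We show that any loop with $\sup_sx_s^j<1$ for some $j$ has property (ii). By monotonicity, for each $s$ all intervals between $(s-2k_j,s+2k_j]$ and $(s-100k_j,s+100k_j]$ have the same level $\Lambda$. This level is locally constant in $s$. So all intervals with length in $[4k_j,200k_j]$ have one level.

Apply Theorem~\ref{thm:levels}(ii) to $a=g(s,s+r)$ and $b=g(s+r,s+100k_j)$, where $4k_j\le r\le96k_j$. It shows that $g(s,s+100k_j)$ lies in a set $o(s)\in\Ob$, that $g(s,s+r)\in o(s)$ for all these $r$, and hence that $g(s,s+r)\in E_{o(s)o(s+r)}$. Taking products and quotients gives $g(s,s')\in G_{o(s)o(s')}$ for all $s\le s'$. Theorem~\ref{thm:levels}(iv) then gives the rest of (ii).

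For the loop considered above, (ii) and Lemma~\ref{lem:rare} give $\bar x^*\le\eps$, so $\sup_s x^*_s\le2\eps$. Define
\[
\Dom=\{\min_j\sup_sx^j_s<1/10,\ \sup_sx_s^*<1/10\}.
\]
Choose a smooth $\varphi\ge0$ which vanishes on $[0,1/100]$ and is at least $1$ on $[1/50,1]$. For an observable $x$ put $[x]=\varphi_1(\int_0^n\varphi(x_s)\,ds)$, where $\varphi_1$ is smooth, $0\le\varphi_1\le1$, $\varphi_1(0)=1$, and $\varphi_1=0$ on $[1,\infty)$. As our observables vary slowly, $[x]=0$ when $\sup x\ge1/20$. The function $\Xi=[x^*]\,(1-\prod_j(1-[x^j]))$ has the required properties.
\end{proof}

A loop in $\Dom$ determines one of our finitely many groups $H$. It also determines a step function $v\colon\R\to H$, unique up to left translation, by
\[
v(s)^{-1}v(s')=c_{o(s)}\,g(s,s')\,c_{o(s')}^{-1}.
\]
We have $v(s+n)=\hol\,v(s)$, where the \emph{holonomy} $\hol\in H$ is conjugate in $G$ to $g_1\cdots g_n$. The label on $[t_i,t_{i+1})$ is the member of $\Ob$ containing $g_{i+1}\cdots g_{i+n}$. So the successive values of $o$ and $v$, and the conjugacy class of $\hol$ in $H$, do not change as $t$ varies in $\Dom$.

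By (iii), for each $s$ there is $p(s)\in H$ such that
\begin{equation}\label{eq:cluster}
\PP\{o(s+k\xi)\in\Ob'\text{ and }v(s+k\xi)\in p(s)C_H\}>9/10 .
\end{equation}
We choose these points so that $p(s+n)=\hol\,p(s)$.

\section{Confinement of paths}

In this section we show that only loops with bounded $p$ contribute. We follow the strategy of \cite{OAI1}, which is to average the path over growing time scales and to select centres by Gibbs weights. Here we have no control over individual jumps, so we begin by taking a running median.

Let $\Gamma$ be $H$ or $H/H_0$, and use the same letters $v,p,\hol$ for the images in $\Gamma$. Let $S\subset\Gamma$ be a compact symmetric neighbourhood of the identity containing the image of $C_H$. Let $|\cdot|$ be the word length for $S$, infinite outside $\langle S\rangle$, and normalise left Haar measure by $\vol(S)=1$. Then $\vol(S^r)\le \exp(Cr)$. By \eqref{eq:cluster}, and since $k$ is large, $|p(s)^{-1}p(s')|\le2$ when $|s-s'|\le1$.

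For a large integer $R$ put $\kappa(h)=\min(1,(2-|h|/R)_+)$. Take a smooth increasing function $\psi$ equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,1]$, and define on $\R\times\Gamma$
\begin{equation}\label{eq:u}
u_s(y)=\int_0^1\psi\Bigl(\PP\bigl\{o(s+k\xi)\in\Ob'\text{ and }\kappa(v(s+k\xi)^{-1}y)>r\bigr\}\Bigr)\,dr .
\end{equation}

\begin{propn}\label{prop:confine}
There are $R$ and $R_1$ such that the following holds for every $Q\ge1$ and all large $n$. There are $O(\log n)$ admissible one-forms on $\Dom$, built from $u$ alone and of total cost at most $n$, whose constraints imply that
\[
|p(s)^{-1}p(s')|\le R_1\quad\text{whenever }|s-s'|\le Qn .
\]
\end{propn}

\begin{proof}
In this proof $C$ does not depend on $R$, $Q$ or $n$. By \eqref{eq:cluster}, the argument of $\psi$ in \eqref{eq:u} lies outside $[1/10,9/10]$ unless $r$ is within $1/R$ of $\kappa(p(s)^{-1}y)$. Hence $u_s=1$ on $p(s)S^{R-1}$, $u_s=0$ off $p(s)S^{2R+1}$, and
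\begin{equation}\label{eq:du}
|\partial_iu_s(y)|\le C/R,\qquad\partial_iu_s=0\text{ unless $s$ is within $2k$ of $t_i+n\Z$}.
\end{equation}
All functions on $\R\times\Gamma$ below are invariant under $(s,y)\mapsto(s+n,\hol y)$, and their $L^2$ norms are taken over $0\le s<n$.

\emph{Step 1: a measure of concentration.} Let $q=C_1R\ge10$, with $C_1$ so large that $1+2^{q+1}\vol(S^{9R})\le2.1^q$. For $z\colon\Gamma\to[0,1]$ with $\int z\le\vol(S^{9R})$ put $b=(4z-2)_+$ and
\[
\Phi(z)=\Bigl(1+\int b^q\Bigr)^{1/q},\qquad
\Gib(z)=\Phi(z)^{-q}\,b^q,\qquad
\varpi(z)=\Phi(z)^{1-q}\,b^{q-2}\vol .
\]
Then $1\le\Phi\le2.1$, and $\Gib(z)$ is a density of mass $1-\Phi(z)^{-q}$. By H\"older's inequality $\varpi(z)$ has mass at most $2$. Differentiation and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:hessian}
|\Phi''(z)[a,a']|\le Cq\,\|a\|_{L^2(\varpi(z))}\|a'\|_{L^2(\varpi(z))},\qquad
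|\Gib'(z)[a]|\vol\le Cq\,\|a\|_\infty\,\varpi(z).
\end{equation}

\emph{Step 2: telescoping forms.} Let $\rho_j$ be the uniform density on $[-2^j,2^j]$, and $\sigma_j$ the compactly supported primitive of $\rho_j-\delta_0$. For $j\ge1$ put $\eta_j=\rho_0*\dots*\rho_{j-1}$. Then $\eta_j$ is even and supported in $[-2^j,2^j]$, with $\eta_j\le2^{-j}$ and $\|\eta_j'\|_1\le2^{1-j}$. Also $|\sigma_j|\le1$. Convolving in $s$, put $z^j=\eta_j*u$ and $z^{j,\vartheta}=(1-\vartheta)z^j+\vartheta z^{j+1}$, and define
\[
\beta_j=\int_0^1\!\!\int_0^n\Phi'(z^{j,\vartheta}_s)\bigl[(\sigma_j*dz^j)_s\bigr]\,ds\,d\vartheta,\qquad
\mathcal E_j=\frac1n\int_0^n\Phi(z^j_s)\,ds .
\]
Since $\sT u=-\partial_su$ and $\partial_s(\sigma_j*z^j)=z^{j+1}-z^j$, we have $W(\beta_j)=n(\mathcal E_j-\mathcal E_{j+1})$. The matrix of $d\beta_j$ is
\begin{equation}\label{eq:curv}
\int_0^1(Dz^{j,\vartheta})^*\,\Phi''\,(\sigma_j*Dz^j)\,d\vartheta .
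\end{equation}
Here both derivatives are viewed as operators from $\R^n$ to $L^2(ds\,\varpi(z_s^{j,\vartheta}))$, and $\Phi''$ has norm at most $Cq$ on that space.

Choose $j_1$ with $R^{10}\le2^{j_1}<2R^{10}$. For $j\le j_1$, \eqref{eq:du} gives
\[
\|\partial_iz^j_s\|_\infty\le C2^{-j}/R,\qquad\|(\sigma_j*\partial_iz^j)_s\|_\infty\le C/R,
\]
and both vanish outside an interval of length $C2^j$ in each period. The two derivatives in \eqref{eq:curv} thus have squared Hilbert--Schmidt norms at most $Cn2^{-j}R^{-2}$ and $Cn2^jR^{-2}$. So \eqref{eq:curv} has trace norm at most $Cn/R$. Our first form is $20\sum_{1\le j<j_1}\beta_j$, of cost at most $CnR^{-1}\log R$.

\emph{Step 3: a second smoothing.} Write $\Gib_s=\Gib(z_s^{j_1})$ and put
\[
\hat u_s(y)=\int\Gib_s(y')\,1_{S^{8R}}(y'^{-1}y)\,dy',\qquad\tilde u_s(y)=\int_{yS}\hat u_s .
\]
Define $\tilde z^j,\tilde\beta_j,\tilde{\mathcal E}_j$ as in Step 2, with $\tilde u$ in place of $u$. Let $j_2=R^5$, and choose $j_3$ with $40Qn\le2^{j_3}<80Qn$. Our next two forms are
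\[
20\sum_{1\le j<j_2}\tilde\beta_j\qquad\text{and}\qquad20\sum_{j_2\le j<j_3}\tilde\beta_j .
\]

Let $A_1\colon\R^n\to L^2(ds\,\varpi(z_s^{j_1}))$ send the $i$th basis vector to the density of $\partial_i\Gib_s\vol$ with respect to $\varpi(z_s^{j_1})$. By \eqref{eq:hessian} this density is at most $C2^{-j_1}$, and it is supported in a time interval of length $C2^{j_1}$. Hence
\begin{equation}\label{eq:A1}
\|A_1\|_2^2\le CnR^{-10},\qquad\int_0^n\|\partial_i\Gib_s\|_1\,ds\le C .
\end{equation}
For $j<j_2$ both derivatives in \eqref{eq:curv} factor through $A_1$. The other factors are integral operators with kernels bounded by $C2^{-j}$ and by $C$ respectively, supported where $|s-s'|\le C2^j$. Their squared Hilbert--Schmidt norms are at most $Cn2^{-j}$ and $Cn2^j$. So $\sum_{j<j_2}d\tilde\beta_j$ has a matrix $A_1^*TA_1$ with $\|T\|_1\le Cqnj_2$. Its $\|\cdot\|_{1/2}$-quasinorm is at most $Cn^2R^{-4}$. By \eqref{eq:N} the second form costs at most $CnR^{-2}$.

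For $j\ge j_2$ we factor differently. Write $\sigma_j*D\tilde z^j=T_jB_j$, where $B_j=D(\eta_j*\hat u)$ maps $\R^n$ to $L^2(ds\,dy)$, and $T_j$ has kernel $\sigma_j(s-s')1_{yS}(y')$. By \eqref{eq:A1},
\[
\|B_j\|_2^2\le n2^{-j}\exp(CR),\qquad\|D\tilde z^{j,\vartheta}\|_2^2\le Cn2^{-j},\qquad\|T_j\|_2^2\le Cn2^j .
\]
The last two operators are taken with values in $L^2(ds\,\varpi(\tilde z_s^{j,\vartheta}))$. As $B_j$ does not depend on $\vartheta$, the matrix \eqref{eq:curv} is an operator of trace norm at most $Cqn$ composed with $B_j$. Using \eqref{eq:N} with $p=2/3$, the form $20\tilde\beta_j$ costs at most $n2^{-j/3}\exp(CR)$. For the last $O(1+\log Q)$ values of $j$ the kernels overlap their translates by periods. This multiplies the bounds by a constant depending on $Q$, and these terms cost $o(n)$. Since $j_2=R^5$, the three forms together cost at most $n/2$ when $R$, and then $n$, is large.

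\emph{Step 4: what the constraints say.} We have $z^1_s=1$ on $p(s)S$, so $\mathcal E_1\ge2$ and $\mathcal E_{j_1}\ge1.95$. Thus $\Phi(z_s^{j_1})\ge3/2$ on at least three quarters of a period.

If $z_s^{j_1}$ exceeds $1/2$ at two points, then some $u_{s'}$ is positive at both. So the set $\{\Gib_s>0\}$ has diameter at most $4R+2$. Also $\|\partial_s\Gib_s\|_1\le Cq2^{-j_1}$. Hence at the times just described $\tilde z_s^1\ge0.999$ on a translate of $S$, and $\Phi(\tilde z^1_s)\ge1.99$. It follows that $\tilde{\mathcal E}_1\ge1.74$ and $\tilde{\mathcal E}_{j_3}\ge1.64$. So $\Phi(\tilde z_s^{j_3})\ge1.2$ on at least a third of a period. Put
\[
\Gib^*=\eta_{j_3}*\Gib(\tilde z^{j_3}),\qquad x_s=\int\tilde u_s\,\Gib^*_s .
\]
The mean of $x$ equals the mean of $\int\tilde z^{j_3}_s\,\Gib(\tilde z^{j_3}_s)$. As $z>1/2$ wherever $\Gib(z)>0$, it is at least $\frac13\cdot\frac9{10}\cdot\frac12=0.15$.

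For large $R$ and $n$ we have $|\partial_sx|\le1/R$. Moreover $|\partial_ix_s|\le\|\partial_i\Gib_s\|_1+O(1/n)$, so $\int_0^n|\partial_ix_s|^2\,ds\le1$. We add the forms of Lemma~\ref{lem:rigid} for $x$, at cost $n/\sqrt R$. Their constraints give $x_s\ge1/10$ for every $s$.

If $|s-s'|\le Qn$, then $\|\Gib^*_s-\Gib^*_{s'}\|_1\le1/20$. The function $\tilde u_{s'}$ is supported in $p(s')S^{R_0}$, where $R_0=10\cdot2^{j_1}$. So each of these balls has $\Gib_s^*$-mass at least $1/20$, and at most twenty of them are pairwise disjoint. Since $p$ moves by at most $2$ in unit time, the conclusion holds with $R_1=100R_0$.
\end{proof}

We shall multiply these forms by $\Xi$, which makes them admissible on all loops and raises their total cost by $O(\log^2n)$. Different groups $H$ correspond to disjoint parts of $\Dom$, open in $t$, so their costs do not add up.

\section{General form of idempotent measures}

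We now assemble the proof of the main theorem. For each of our groups $H$ fix $V$, $U$ and $O$ as in Lemma~\ref{lem:structure}, and denote images in $\bar H=H/H_0$ by bars. Apply Proposition~\ref{prop:confine} with $\Gamma=\bar H$. For $S$ take a finite symmetric union of double cosets of the compact open subgroup $\bar O$, containing $\bar O$ and $\bar C_H$. For $Q$ take the number of cosets in $S^{R_1}/\bar O$. Let $\alpha$ be built as in Proposition~\ref{prop:localise} from these forms and those of Proposition~\ref{prop:regular}.

Let the \emph{core} be the set of loops at which $\Xi=1$ and all the constraints hold. Its complement has $|\Omega_\alpha|$-measure $O(2^{-n})$. For a class function $f$ on the disjoint union of the groups $H$ put
\[
\tau_n(f)=\int_{\mathrm{core}}f(\hol)\,d\Omega_\alpha .
\]
By Lemma~\ref{lem:transgression}, for a class function $f$ on $G$,
\begin{equation}\label{eq:taun}
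\tau(f)=\tau_n(f)+O(2^{-n})\|f\|_\infty .
\end{equation}
For a loop in the core two of the cosets $\bar\hol^{\,l}\bar p(0)\bar O$, $0\le l\le Q$, coincide. So a power $\bar\hol^{\,r}$ with $1\le r\le Q$ fixes $\bar p(0)\bar O$, and therefore
\begin{equation}\label{eq:bounded}
\bar p(s)\in\bar p(0)S^{R_1}\quad\text{for all }s\in\R .
\end{equation}

Put $R_2=2R_1+6R$. The elements of $H$ which fix every coset in $S^{R_2}/\bar O$ form an open subgroup $O_1=V\times U_1$ of $O$. Let
\[
\mathcal X=\{h\in H:\bar h^l\in S^{2R_1+2}\text{ for all }l\in\Z\}.
\]
We consider probability densities $P=\zeta\ot P_1$ on $O_1$, where $\zeta\in L^1(V)$ has compactly supported Fourier transform and $P_1$ is a trigonometric polynomial on $U_1$. Among them is an approximate identity for $L^1(H)$. Let $\mathcal W$ be the space of measures on $H$ which are carried by $\mathcal X$ and have the form $P\conv\varphi$ with $\varphi\in\M(H)$.

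\begin{lemma}\label{lem:oscillation}
The densities $P$ can be chosen, independently of $n$, so that $|\tau_n(f)|\le O(2^{-n})\|f\|_\infty$ for every class function $f$ which annihilates $\mathcal W$ for each $H$.
\end{lemma}

\begin{proof}
Fix $t$ with distinct entries. Cut a period into windows $(s_0,s_0+20k]$ and keep those containing at most $60k$ jumps. For large $n$ their number $r$ is at least $n/40k$. The \emph{block} of a window consists of the jumps in $(s_0+9k,s_0+11k]$. Freeze all $g_i$ outside the blocks.

For each window record the following information about the products $a$ of all its subwords:
\begin{itemize}
\item the values $\lambda(a)$ and $1_F(a)$, and the equalities between values of $\Lambda$;
\item the set $X\in\Ob'$ containing $a$, if there is one;
\item for $X,Y\in\Ob'$ in the same class, whether $c_Xac_Y^{-1}$ lies in $H$ with image in $S^{R_2}$, and if so its coset $O_1c_Xac_Y^{-1}$.
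\end{itemize}
This divides the range of the variables of each block into a bounded number of \emph{cells}. The division depends only on the frozen entries of that window and on the position of the block among them.

\emph{Claim: up to null sets the core is a union of products of cells, and $I_\alpha$ is constant on each of these products.}

Let $(g,t)$ be in the core, and let $g'$ lie in the same product of cells. By Proposition~\ref{prop:regular}(iv), the forms of that proposition and the function $\Xi$ are the same for $g$ and $g'$ near $t$. So $(g',t)\in\Dom$. Since $g(s,s+k)\in o(s)$, the two label functions agree wherever one of them lies in $\Ob'$. It remains to show that the functions $u$ agree near $t$.

Call a time $s$ \emph{good} if $o(s)\in\Ob'$ and $\bar v(s)\in\bar p(0)S^{R_1+1}$. By \eqref{eq:cluster} and \eqref{eq:bounded}, each $s+k\xi$ is good with probability greater than $9/10$. In the $b$th window choose good times $s_b^-\in(s_0+k,s_0+3k)$ and $s_b^+\in(s_0+17k,s_0+19k)$, and extend the choice periodically. Put
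\[
v_b=v(s_b^-),\qquad h_b=v_b^{-1}v(s_b^+),\qquad a_b=v(s_b^+)^{-1}v_{b+1}.
\]
Passing to $g'$ leaves $a_b$ unchanged and replaces $h_b$ by an element of $O_1h_b$.

Let $\mathcal B=\bar p(0)S^{R_1+3R}$, and let $H_{\mathcal B}$ be the subgroup of $H$ fixing every coset in $\mathcal B/\bar O$. Since $\mathcal B\subset\bar v_bS^{R_2}$, we have $v_bO_1v_b^{-1}\subset H_{\mathcal B}$. Normalising $v_1'=v_1$, induction on $b$ in both directions gives:
\begin{equation}\label{eq:stable}
\text{if each $h_b$ is replaced by any element of $O_1h_b$, then $v_b'\in H_{\mathcal B}\,v_b$ for all $b\in\Z$.}
\end{equation}
Now let $s$ be a time with $o(s)\in\Ob'$. If $s\in[s_b^+,s_{b+1}^-]$, then $v'(s)\in H_{\mathcal B}v(s)$ by \eqref{eq:stable}. If $s\in[s_b^-,s_b^+]$, the recorded information gives either the same conclusion, or that $\bar v(s)$ and $\bar v'(s)$ both lie outside $\bar v_bS^{R_2}$. In every case
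\[
\kappa(\bar v'(s)^{-1}y)=\kappa(\bar v(s)^{-1}y)\qquad(y\in\mathcal B).
\]
Good times remain good, so both functions $u$ vanish off $\R\times\mathcal B$. Hence they agree near $t$, and the claim follows.

\emph{The estimate.} Fix a non-null product of cells in the core, and choose the times $s_b^\pm$ for one loop in it. Let $\sigma_b$ be the image under $h_b$ of the matrix-valued measure $\prod e(g_i)\,d\nu(g_i)$ on the $b$th cell, the product running over the block. It is carried by a coset $O_1h_b$. It belongs to $L^1(H;M_d)$: the block spans a time $2k$, so by Proposition~\ref{prop:regular}(ii) its product lies in a set $E_{XY}$ determined by the frozen entries, and Theorem~\ref{thm:levels}(iii) applies.

The contribution of this product of cells is $I_\alpha$ times the integral of $f$ against the trace of $\sigma_1\conv\delta_{a_1}\conv\dots\conv\sigma_r\conv\delta_{a_r}$, with the frozen matrices $e(g_i)$ inserted in their places. Substitute $\sigma_b=P\conv\sigma_b+(\sigma_b-P\conv\sigma_b)$ and expand. Consider a term containing a factor $P\conv\sigma_b$. As $f$ is a class function, we may rotate the term so that it begins with this factor. By \eqref{eq:stable} the rotated measure is carried by $\mathcal X$. Its entries therefore belong to $\mathcal W$, and $f$ annihilates them. Only one term is left, and it is bounded by
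\[
d\,(100M)^n\,\|f\|_\infty\prod_b\|\sigma_b-P\conv\sigma_b\| .
\]

For a window let $\eta_P$ be the sum of $\|\sigma-P\conv\sigma\|$ over all cells, all choices of two positions on either side of the block, and all choices of their labels in $\Ob'$, for which the resulting measure $\sigma$ belongs to $L^1(H;M_d)$. This is a bounded function of the frozen entries of the window. It tends to zero pointwise as $P$ runs through an approximate identity. There are only finitely many shapes of window, so by dominated convergence we can fix $P$ with $\int\eta_P\le(200M)^{-40k}$ for all of them. Sum over the products of cells and integrate over the frozen entries, which are independent for different windows. The result is at most $d\,2^{-n}\|f\|_\infty$, uniformly in $t$.
\end{proof}

We fix these densities. Let $H^1$ be the set of $h\in H$ which fix a non-zero vector of $V$. It is invariant under conjugation and is a union of cosets of $O$.

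\begin{lemma}\label{lem:drift}
If the class function $f$ vanishes outside the sets $H^1$, then $|\tau_n(f)|\le O(2^{-n})\|f\|_\infty$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:confine} again, now with $\Gamma=H$ and a large number $Q'$ of periods. Let $\alpha'$ be obtained by adding the new forms to those defining $\alpha$. There is a compact set $C'\subset H$, independent of $Q'$, such that the new constraints force $\hol$ into the set
\[
\mathcal Z=\{yhy^{-1}:y\in H,\ h^l\in C'\text{ for }0\le l\le Q'\}.
\]
Lemma~\ref{lem:transgression} with $F=f(\hol)$ on $\Dom$ shows that
\begin{equation}\label{eq:Z}
\tau_n(f)=\tau_n(1_{\mathcal Z}f)+O(2^{-n})\|f\|_\infty .
\end{equation}

Let $r$ be the factorial of the number of left cosets of $O$ meeting $C'$. If $Q'$ is large and $h\in\mathcal Z$, then a conjugate of $h^r$ lies in $V\times U$, and its first $\lfloor Q'/r\rfloor$ powers lie in $C'$. Thus $h^r=w_0u_0$, where $w_0\in V$ has norm at most $C/Q'$ and $u_0$ lies in a compact subgroup centralising $V$. The vector $w_0$ is determined by $h^r$.

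Suppose that also $wh\in\mathcal Z$, where $w\in V$. Since $\Ad h^r$ is trivial on $V$, we have $(wh)^r=w_1h^r$, where $w_1$ is $r$ times the projection of $w$ onto the fixed space of $h$. So this projection has norm $O(1/Q')$. Consequently, for every $h\in H^1$ the set $\{w\in V:wh\in\mathcal Z\}$ lies in a slab of width $O(1/Q')$.

Choose a radial $\zeta_1\in L^1(V)$ with $\zeta_1\conv\zeta=\zeta$, and put $Tf(h)=\int_Vf(wh)\zeta_1(w)\,dw$. The operator $T$ preserves class functions supported in $H^1$, and $f-Tf$ annihilates $\mathcal W$. Fix $Q'$ so large that $\|T(1_{\mathcal Z}f)\|_\infty\le\|f\|_\infty/2$ for all such $f$. By \eqref{eq:Z} and Lemma~\ref{lem:oscillation},
\[
\tau_n(f)=\tau_n\bigl(T(1_{\mathcal Z}f)\bigr)+O(2^{-n})\|f\|_\infty .
\]
Taking the supremum over all such $f$ with $\|f\|_\infty\le1$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:finite}
There are finitely many contractive idempotents on $H$ such that, on class functions, the restriction to $H\setminus H^1$ of any measure in $\mathcal W$ agrees with a linear combination of them.
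\end{lemma}

\begin{proof}
Let $h\in\mathcal X\setminus H^1$. Then $\bar h$ generates a relatively compact subgroup of the totally disconnected group $\bar H$, so $h$ normalises an open subgroup $V\times U_h$ of $O_1$. It normalises $V$, and also $U_h$, which is the largest compact subgroup. Some power of $h$ lies in $V\times U_h$. Its component in $V$ is fixed by $h$ and hence is zero. So $K_h=\langle h\rangle U_h$ is a compact group in which $U_h$ is open. As $1-\Ad h$ is invertible on $V$, for $w\in V$ and $k\in U_hh$ the element $wk$ is conjugate to $k$. Thus a measure on $VU_hh$ agrees on class functions with its projection to $U_hh$.

The image of $\mathcal X\setminus H^1$ in $\bar H$ is compact. So this set is covered by finitely many disjoint cosets $VU_2h'$, each contained in some $VU_hh$, where $U_2$ is an open subgroup of all the groups $U_h$ involved. Under left translation by $U_2$, the measures in $\mathcal W$ involve only a fixed finite set of irreducible representations. This property survives restriction to one of the cosets and projection along $V$. Since $U_2$ is open in $K_h$, Frobenius reciprocity shows that the projected measures lie in a fixed finite-dimensional space of trigonometric polynomials on $K_h$.

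It remains to treat one trigonometric polynomial on a compact group $K$. After averaging under conjugation it is a class function which factors through a Lie quotient $L$ of $K$. For $g\in L$ let $T$ be a maximal torus of the centraliser of $g$. Weyl's integration formula for the component $gL_0$ (see \cite[Section IV.4]{BtD}) states that the integral of a class function over $gL_0$ is a constant multiple of its integral over $gT$ against the weight $\det(1-\Ad(\cdot)^{-1})|_{\mathfrak l/\mathfrak t}$. The subgroup $\langle g\rangle T$ is compact and abelian, and $T$ is open in it. Hence the weight, the indicator of $gT$ and the given polynomial are all finite combinations of its characters. Pulling these subgroups and characters back to $K$ gives the required idempotents.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a second countable, tracially separated, locally compact group, and let $\mu=[\mu_{ij}]\in M_d(\M(G))$ be an idempotent. Then there are compact subgroups $K_1,\dots,K_r$ of $G$, continuous characters $\chi_l\colon K_l\to\T$ and scalars $c_1,\dots,c_r$ such that
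\[
\sum_i\int_Gf\,d\mu_{ii}=\sum_{l=1}^rc_l\int_{K_l}f\chi_l\,dm_{K_l}
\]
for every bounded Borel class function $f$ on $G$.
\end{theorem}

\begin{proof}
Collect the idempotents given by Lemma~\ref{lem:finite} for the finitely many groups $H$. They do not depend on $n$, and they are contractive idempotents on $G$. Let $f$ be a class function on $G$ annihilated by all of them. On each $H$ write $f=f1_{H^1}+f1_{H\setminus H^1}$. Lemma~\ref{lem:drift} applies to the first term. The second annihilates $\mathcal W$, so Lemma~\ref{lem:oscillation} applies to it. By \eqref{eq:taun} we get $\tau(f)=O(2^{-n})$ for all large odd $n$, that is, $\tau(f)=0$. A linear functional which vanishes on the common kernel of finitely many functionals lies in their span.
\end{proof}

\section{Some special cases and examples}

In this section we draw consequences of Theorem~\ref{thm:main} and show that its form is in two respects best possible. We begin with the two known cases.

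\begin{corollary}[\cite{Cohen}, \cite{OAI1}]
If $G$ is second countable and abelian, then the Fourier transform of an idempotent measure is the indicator of a set in the Boolean algebra generated by the open cosets of $\hat G$. If $G$ is countable and discrete, then the trace of an idempotent matrix over $\ell^1(G)$ is supported on finitely many conjugacy classes of elements of finite order.
\end{corollary}

\begin{proof}
In the first case every bounded Borel function is a class function, and the transform of $\chi m_K$ is the indicator of an open coset. In the second case the groups $K_l$ are finite.
\end{proof}

For compact groups no countability assumption is needed. The ranks in the next statement determine each $\pi(\mu)$ up to similarity.

\begin{corollary}\label{cor:compact}
Let $G$ be any compact group and let $\mu\in M_d(\M(G))$ be an idempotent. Then there are closed subgroups $K_1,\dots,K_r$, characters $\chi_l\colon K_l\to\T$ and rational numbers $c_l$ such that
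\[
\rank\pi(\mu)=\sum_{l=1}^rc_l\dim\operatorname{Hom}_{K_l}(\chi_l,\pi)\qquad\text{for every }\pi\in\hat G .
\]
Conversely, a positive integer multiple of any such combination is the difference of the rank functions of two idempotent matrices over $\M(G)$.
\end{corollary}

\begin{proof}
For metrisable $G$ apply Theorem~\ref{thm:main} to the character of $\pi$. The multiplicity of $\chi$ in $\pi|_K$ is the rank of $\pi(\bar\chi m_K)$.

In general, the least number of terms needed for a metrisable quotient increases with the quotient. It is bounded by some $r$, because any countably many metrisable quotients are dominated by a single one. For each metrisable quotient lift $r$ suitable contractive idempotents to $G$, and pass to a subnet along which they converge weak$^*$. Their Fourier transforms converge at each $\pi$. So the limits are idempotents of norm at most one, and at each $\pi$ the ranks are eventually constant. By Greenleaf's theorem each limit is zero or has the form $\chi m_K$. On every finite subset of $\hat G$, and hence on all of $\hat G$, the rank function of $\mu$ lies in the span of the $r$ limiting rank functions.

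All these functions are integer valued, so the coefficients can be taken rational. For the converse, clear denominators and use diagonal matrices.
\end{proof}

The next consequence extends the analytic form of Kaplansky's conjecture from discrete groups to measure algebras.

\begin{corollary}
Let $G$ be second countable and tracially separated. Then $\M(G)$ contains an idempotent other than $0$ and $\delta_1$ if and only if $G$ has a non-trivial compact subgroup.
\end{corollary}

\begin{proof}
A non-trivial compact subgroup $K$ gives the idempotent $m_K$. If there is none and $\mu$ is an idempotent, then $\int f\,d\mu=cf(1)$ for all class functions $f$, where $c=\mu(G)\in\{0,1\}$. Replacing $\mu$ by $\delta_1-\mu$ if necessary, assume that $c=0$. Let $\pi$ be the GNS representation of $\phi$. The von Neumann algebra generated by $\pi^{\ot j}(G)$ has a faithful trace, whose value on the idempotent $\pi^{\ot j}(\mu)$ is $\int\phi^j\,d\mu=0$. So $\pi^{\ot j}(\mu)=0$ for all $j\ge0$. The coefficients of these representations span a unital self-adjoint algebra of continuous functions which separates points. This algebra is dense in $L^1(|\mu|)$, and hence $\mu=0$.
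\end{proof}

\begin{remark}
Let $G$ be any second countable locally compact group, and let $N_{\Tr}$ be the intersection of the kernels of its traces. Then $G/N_{\Tr}$ is tracially separated \cite{FSW}, and Theorem~\ref{thm:main} applies to the image of $\mu$ in this quotient. Thus finitely many contractive idempotents on $G/N_{\Tr}$ determine, by one linear formula, the von Neumann dimension of the range of $\pi(\mu)$ for all unitary representations $\pi$ of $G$ in finite von Neumann algebras and all normal traces on them.
\end{remark}

\begin{example}
For non-compact groups the coefficients cannot always be taken rational. Let $G$ be the central extension of $\Z^2$ by $\T$ in which the commutator of the generators is $\exp(2\pi i\theta)$, with $\theta\in(0,1)$ irrational. The centre is open, so $G$ is a SIN group. The smooth irrational rotation algebra embeds in $L^1(G)$ and contains a projection of trace $\theta$ \cite{Rieffel}. This trace is the integral against a class function which is a character on $\T$ and zero elsewhere. Every compact subgroup of $G$ lies in $\T$, so on each contractive idempotent that integral equals $0$ or $1$.
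\end{example}

\begin{example}\label{ex:ax+b}
Theorem~\ref{thm:main} fails without tracial separation. Let $G=\R\rtimes\Z$, where the generator $U$ acts by doubling. This group has no non-trivial compact subgroups. Choose a real $h\in C_c^\infty(0,\infty)$ with $\sum_{l\in\Z}h(2^l\xi)^2=1$ for $\xi>0$. After Fourier transformation in $\R$, with the generator chosen so that $U\varphi U^{-1}=\varphi(2\,\cdot)$, the finite sum $\sum_lh(\xi)h(2^l\xi)U^l$ is an idempotent in $L^1(G)$. Let $f$ be the sign function on the normal subgroup $\R$ and zero elsewhere. It is a class function which vanishes at the identity. Its integral against this idempotent is a non-zero multiple of $\int_0^\infty h(\xi)^2\,d\xi/\xi=\log2$.
\end{example}

\end{document}
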